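# Optimal Scores for Multivariate Ensemble Forecasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forecasts of multivariate distributions are often issued as ensembles and compared using proper scoring rules. The scores in common use can miss substantial errors, which raises the question of how well any score can do. We determine the worst-case number of observations needed to distinguish an ideal forecaster from a rival with average Wasserstein error $\varepsilon$, when ensembles have $m$ members and the distributions change over time. In dimension $d\ge3$, this number is of order $\varepsilon^{-2}+\varepsilon^{-2d}/m^2$. We also obtain the exact order for $d=1$ and $d=2$. The lower bound applies to every method of comparison. It is attained by a new strictly proper score, which is a mixture of level set scores and is computed by counting. For the best kernel score, the order is $\varepsilon^{-d}+\varepsilon^{-2d}/m$. Large ensembles therefore remove the dimension from the exponent for the new score, but not for the energy score, the variogram score or any $L^2$ score. Up to a logarithmic factor, we solve the same problem on every compact metric space.

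## 1. Introduction

Decisions that depend on several uncertain quantities call for a forecast of their joint distribution. Often this forecast is available only as an ensemble, that is, a finite sample from the predictive distribution. For example, Price et al. (2025) generate ensembles of weather trajectories, and Marcotte et al. (2023) consider joint forecasts of solar generation for maintenance and trading decisions. Competing forecasters are ranked by averaging a proper scoring rule over past periods (Gneiting and Raftery 2007).

For univariate outcomes, the usual choice is the continuous ranked probability score (CRPS). For multivariate outcomes, the main choices are the energy score and the variogram score (Scheuerer and Hamill 2015). Meng et al. (2020) develop the $L^2$ scores, which compare smoothed densities so that a forecast receives credit for being near the truth. They show that this class contains the multivariate CRPS, and that its members decompose into scores for level sets. All of these are kernel scores.

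Propriety guarantees only that the truth wins in expectation. Pinson and Tastu (2013) find that the energy score responds weakly to errors in dependence. Ziel and Berk (2019) and Marcotte et al. (2023) use simulation to study how the power of particular scores varies with the dimension and the ensemble size. Such studies cannot tell us whether the failures are due to the scores or are unavoidable.

Existing theory does not settle this. Steinwart and Ziegel (2021) and Vayer and Gribonval (2023) show that a kernel divergence can be very small relative to the total variation or Wasserstein distance. Kunkel et al. (2026) develop minimax theory for distributional regression under multivariate scores, which is an estimation problem. Do Ba et al. (2011) test whether two fixed distributions are close in Wasserstein distance. The closest work concerns likelihood-free hypothesis testing, in which one decides which of two simulators generated a data set (Gerber and Polyanskiy 2024, Kumar et al. 2026). There, separation is measured in total variation, and one pair of distributions generates all the data, so simulations can be pooled. In forecasting, the distributions change every period, and each is verified against a single observation.

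In this paper, we give what is, to our knowledge, the first minimax solution of the forecast comparison problem. First, we construct a new score by changing the weights in the level set decomposition of Meng et al. (2020). Second, we determine the number of observations needed for a reliable comparison, up to constants in each dimension, and prove that the new score attains it. Third, we determine the corresponding number for the best kernel score. The CRPS turns out to be optimal when $d=1$. With large ensembles, every kernel score loses a logarithmic factor when $d=2$, and a power of $\varepsilon$ when $d\ge3$. Finally, we treat arbitrary compact outcome spaces.

Section 2 describes the comparison problem. Section 3 introduces the new score, and Section 4 presents the optimality results. Section 5 concludes. The proofs are in the appendix.

## 2. Preliminaries

Outcomes lie in $\mathcal X=[0,1]^d$, with the Euclidean distance, unless stated otherwise. We measure forecast error by the Wasserstein distance
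$$W(P,Q)=\sup\Big\{\int f\,d(P-Q): f\text{ is 1-Lipschitz}\Big\}.$$
This is the largest error in the expectation of a 1-Lipschitz cost. Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$. We write $\delta_y$ for the point mass at $y$, and $H_j=\sum_{i=1}^j1/i$, with $H_0=0$.

An *ensemble score* is a function $S(\mathbf x,y)$ of an ensemble $\mathbf x=(x_1,\dots,x_m)$, where $m\ge2$, and an observation $y$. Lower values are better. It induces the scoring rule $\bar S(Q,y)=\mathbb E S(\mathbf X,y)$, where $\mathbf X\sim Q^m$, with divergence
$$D(Q,P)=\int\big(\bar S(Q,y)-\bar S(P,y)\big)\,P(dy).$$
We call $S$ proper if $D\ge0$, and strictly proper if, in addition, $D$ vanishes only for $Q=P$. Proper ensemble scores are the *fair* scores of Ferro (2014).

We consider the experiment of Marcotte et al. (2023), but allow the distributions to vary. In period $t=1,\dots,T$, the observation is $Y_t\sim P_t$. An ideal forecaster issues $\mathbf X_t\sim P_t^m$, and a rival issues $\mathbf X'_t\sim Q_t^m$. All draws are independent. The distributions are unknown, and are arbitrary subject to
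$$\frac1T\sum_{t=1}^TW(P_t,Q_t)\ge\varepsilon.\tag{1}$$
The evaluator sees the observations and the two sequences of ensembles, and must say which forecaster is ideal. Let $R(T,\varepsilon,m)$ be the infimum, over all possibly randomized procedures, of the worst-case probability of a wrong answer.

A score is used by selecting the forecaster with the lower total. With $\Delta_t=S(\mathbf X'_t,Y_t)-S(\mathbf X_t,Y_t)$, its worst-case error probability is
$$R_S(T,\varepsilon,m)=\sup\ \Pr\Big(\sum_{t=1}^T\Delta_t\le0\Big),$$
where the supremum is over sequences satisfying (1). Clearly $R\le R_S$.

## 3. A New Scoring Rule for Ensembles

In Section 3.1, we derive the score from scores for level sets. In Section 3.2, we relate it to existing scores and specify its weights.

### 3.1. Construction from Level Set Scores

For nonnegative functions $w$ and $h$, Meng et al. (2020) score an estimate $E$ of the level set $\{P*w\ge\alpha\}$ by
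$$\ell_\alpha(E,y)=\int_{E}\big(\alpha-w(z-y)\big)h(z)\,dz.\tag{2}$$
Taking $E=\{Q*w\ge\alpha\}$ and integrating with respect to $d\alpha$ gives a score equivalent to half of an $L^2$ score. As in the mixture representations of Schervish (1989) and Ehm et al. (2016), other weights on $\alpha$ can be used.

The weight $1/\alpha$ gives a logarithmic score, which is sensitive to errors where probability is thinly spread. That score cannot be estimated without bias from a fixed number of draws, although its power series can be under Poisson sampling (Frongillo et al. 2022). We therefore truncate the geometric series for $1/\alpha$, and use
$$\kappa(\alpha)=\sum_{j=0}^{m-2}(1-\alpha)^j=\frac{1-(1-\alpha)^{m-1}}{\alpha}.\tag{3}$$

This weight leads to a simple formula. Let $\Pi$ be a countable measurable partition of the outcome space. Let $N$ be the number of ensemble members in the cell containing $y$, and let $O$ be the number of cells occupied by $x_1,\dots,x_m,y$. Define
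$$s_\Pi(\mathbf x,y)=\frac{m+1-O}{m}-H_N.\tag{4}$$
The second term rewards members that are near the observation, with diminishing returns. The first penalizes clustering.

To account for distance, we use randomly shifted grids at several scales, a device used by Indyk and Thaper (2003) to approximate $W$. Put $r_k=2^{-k}$, and let $\Pi_{k,u}$ consist of the cubes $u+r_k(j+[-\frac12,\frac12)^d)$, $j\in\mathbb Z^d$. For summable weights $a_k\ge0$ with $a_0>0$, we define the *harmonic score*
$$S=\sum_{k\ge0}a_ks_k,\qquad s_k=\int_{[0,1)^d}s_{\Pi_{k,u}}\,du.\tag{5}$$
Let $w_k$ be the indicator of $r_k(-\frac12,\frac12]^d$, and put
$$\chi_k(P,Q)=r_k^{-d}\int\frac{(P*w_k-Q*w_k)^2}{P*w_k+Q*w_k+2/m}\,dz.$$
The following theorem gives the basic properties of the score.

**Theorem 1.** *The harmonic score is bounded, and is strictly proper for the class of all distributions on $\mathbb R^d$. With $w=w_k$ and $h\equiv r_k^{-d}$ in (2),*
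$$\bar s_k(Q,y)=\int_0^1\ell_\alpha\big(\{Q*w_k\ge\alpha\},y\big)\,\kappa(\alpha)\,d\alpha.$$
*For distributions on $\mathcal X$, its divergence satisfies*
$$\frac12\sum_ka_k\chi_k(P,Q)\le D(Q,P)\le2\sqrt d\,(1+H_m)\Big(\sum_k\frac{a_k}{r_k}\Big)W(P,Q).\tag{6}$$

### 3.2. Particular Cases of the Harmonic Score

When $m=2$, we have $\kappa\equiv1$, so $\bar s_k$ is equivalent to half of an $L^2$ score. As $m\to\infty$, its divergence increases to the Kullback–Leibler divergence between the densities $r_k^{-d}P*w_k$ and $r_k^{-d}Q*w_k$. Sums of logarithmic scores over scales have been used for prediction markets (Dudík et al. 2021). A fair logarithmic score for Gaussian ensembles is given by Leutbecher and Baran (2024).

We use two sets of weights. Let $K$ be the least integer with $\sqrt d\,r_K\le\varepsilon/2$. The *tuned* weights are
$$a_k=r_k^{7/4}+\frac{r_k^{2-d}}m\quad(0\le k\le K),\qquad a_k=0\quad(k>K).\tag{7}$$
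The *untuned* weights, which do not involve $\varepsilon$, are
$$a_k=r_k^{7/4}+\frac{m^{-1/\nu}}{(k+1)^2}\quad(k\ge0),\qquad\nu=\max(2,d-1).\tag{8}$$

**Remark 1.** The integral in (5) need not be computed. The upper bounds in Theorem 2 also hold if one uniform shift $u$ is drawn afresh in each period and used for both forecasters. With weights (7), scoring an ensemble then amounts to binning $m+1$ points on $K+1$ grids.

## 4. Optimal Comparison of Forecasts

In this section, we first solve the comparison problem on $[0,1]^d$. We then solve it for kernel scores, and finally consider general outcome spaces.

### 4.1. The Number of Observations Needed

Define
$$n(\varepsilon)=\begin{cases}\varepsilon^{-2},&d=1,\\ \varepsilon^{-2}\log(1/\varepsilon),&d=2,\\ \varepsilon^{-d},&d\ge3,\end{cases}\qquad\quad\Psi(\varepsilon,m)=\frac1{\varepsilon^2}+\frac1{m\varepsilon^4}+\frac{n(\varepsilon)^2}{m^2}.$$
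The first term of $\Psi$ reflects randomness in the observations. The second reflects ensemble noise at coarse scales. The third arises from errors at fine scales, which become visible only when a member falls close to the observation. Our main result is the following.

**Theorem 2.** *For each $d\ge1$, there are $c,C,\varepsilon_0>0$ such that the following holds for all $T\ge1$, $m\ge2$ and $0<\varepsilon\le\varepsilon_0$. If $S$ is the harmonic score with weights (7), then*
$$\frac18\exp\Big(-\frac{CT}{\Psi(\varepsilon,m)}\Big)\le R(T,\varepsilon,m)\le R_S(T,\varepsilon,m)\le\exp\Big(-\frac{cT}{\Psi(\varepsilon,m)}\Big).$$
*With weights (8), the upper bound holds with $\Psi\log^4(1/\varepsilon)$ in place of $\Psi$.*

Hence, for $\beta\le1/16$, an error probability of $\beta$ requires and is achieved with $T\asymp\Psi\log(1/\beta)$ observations. The lower bound covers all uses of the data, including calibration tests, improper scores and trained classifiers. Moreover, $\Psi\asymp\varepsilon^{-2}$ if and only if $m\gtrsim\varepsilon^{-\nu}$. This identifies the ensemble size beyond which further members bring no improvement in order.

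**Remark 2.** The upper bounds allow serial dependence. Suppose $P_t$ and $Q_t$ depend on the past, and the draws in period $t$ are conditionally as in Section 2. The same bounds then hold for the probability that both (1) and $\sum_t\Delta_t\le0$ occur.

### 4.2. Kernel Scores

Let $\Phi$ map $\mathcal X$ into a real Hilbert space, and write $\Phi_Q=\int\Phi\,dQ$. The associated *kernel score* and its ensemble version are
$$\bar S(Q,y)=\|\Phi_Q-\Phi(y)\|^2,\qquad S(\mathbf x,y)=\frac1{m(m-1)}\sum_{i\ne j}\big\langle\Phi(x_i)-\Phi(y),\Phi(x_j)-\Phi(y)\big\rangle.$$
The $L^2$ scores correspond to $\Phi(y)=w(\cdot-y)\in L^2(h\,dz)$. The energy and variogram scores also have this form (see Allen et al. 2023). We allow $m=\infty$, meaning that $\bar S$ is evaluated exactly. Put
$$\Psi_{\rm ker}(\varepsilon,m)=n(\varepsilon)+\frac{n(\varepsilon)^2}m.$$

**Theorem 3.** *For each $d\ge1$, there are $c,T_0,\varepsilon_0>0$ such that the following hold for $2\le m\le\infty$ and $0<\varepsilon\le\varepsilon_0$.*

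*(a) Every kernel score, even one chosen with knowledge of $\varepsilon$ and $m$, has $R_S\ge1/3$ whenever $T_0\le T\le c\Psi_{\rm ker}$. This occurs for finitely supported distributions that do not change over time.*

*(b) Some kernel score has $R_S\le\exp(-cT/\Psi_{\rm ker})$ for all $T$. For $d=1$, the CRPS is such a score.*

Table 1 compares the two theorems. For $d\ge3$, the harmonic score improves on the best kernel score by a factor of order at least $\min(m,\varepsilon^{2-d})$.

**Table 1.** Order of the number of observations needed, with $L=\log(1/\varepsilon)$.

| | Best procedure, and harmonic score | Best kernel score |
|---|---|---|
| $d=1$ | $\varepsilon^{-2}+\varepsilon^{-4}/m$ | $\varepsilon^{-2}+\varepsilon^{-4}/m$ |
| $d=2$ | $\varepsilon^{-2}+\varepsilon^{-4}/m+L^2\varepsilon^{-4}/m^2$ | $L\varepsilon^{-2}+L^2\varepsilon^{-4}/m$ |
| $d\ge3$ | $\varepsilon^{-2}+\varepsilon^{-2d}/m^2$ | $\varepsilon^{-d}+\varepsilon^{-2d}/m$ |

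**Remark 3.** There is also a consequence for two imperfect forecasts. With weights (7) and $m=\lceil\varepsilon^{-\nu}\rceil$, we have $\sum_ka_k/r_k\lesssim1$. Inequality (6) and Lemma 3 in the appendix then give
$$(W-\varepsilon/2)_+^2\lesssim D\lesssim W\log(1/\varepsilon).$$
Thus, in expectation, every forecast with error below $c\varepsilon^2/\log(1/\varepsilon)$ beats every forecast with error at least $\varepsilon$. By contrast, the proof of Theorem 3 shows that, under any kernel score with $d\ge3$, a forecast with error at least $\varepsilon$ can do as well as one with error at most $C\varepsilon^{d/2}$.

### 4.3. General Outcome Spaces

Outcomes may also be directions, curves or spatial fields. Let $\mathcal X$ be a compact metric space of diameter 1, and let $M(r)$ be the largest number of points with mutual distances at least $r$. Put
$$\Psi_{\mathcal X}(\varepsilon,m)=\frac1{\varepsilon^2}+\sup_{\varepsilon\le r\le1}\Big(\frac r\varepsilon\Big)^4\Big(\frac{M(r)}m+\frac{M(r)^2}{m^2}\Big).$$

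**Theorem 4.** *There are absolute constants $c,C>0$ with the following property. For every such $\mathcal X$, every $m\ge2$ and every $0<\varepsilon\le1/48$, some positive combination $S$ of the proper scores (4) satisfies, for all $T\ge1$,*
$$\frac18\exp\Big(-\frac{CT}{\Psi_{\mathcal X}(48\varepsilon,m)}\Big)\le R\le R_S\le\exp\Big(-\frac{cT}{\Psi_{\mathcal X}(\varepsilon/8,m)\log^4(1/\varepsilon)}\Big).$$

## 5. Conclusion

We have determined how many observations are needed to identify an ideal multivariate ensemble forecaster, and have shown that a strictly proper score attains this number. The results separate two causes of poor discrimination. With small ensembles, every method suffers from the curse of dimensionality. With large ensembles, the exponent $d$ persists for all kernel scores, while the harmonic score attains the exponent 2.

These are worst-case results, and the ensemble size needed for the exponent 2 grows quickly with $d$. The hardest examples mix concentrated and dispersed probability, so the rates may differ if densities are assumed to be uniformly bounded or smooth. We have not studied the empirical performance of the new score.

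## Appendix: Proofs of Theorems

We repeatedly use the bounded differences inequality. If a function $Z$ of independent variables changes by at most $c_i$ when the $i$th variable changes, then $\log\mathbb Ee^{\theta(Z-\mathbb EZ)}\le\theta^2\sum_ic_i^2/8$ for all real $\theta$. In particular, $\operatorname{Var}Z\le\sum_ic_i^2/4$. When considering a single period, we omit the index $t$.

### Proof of Theorem 1

The function $\kappa$ is nonincreasing on $[0,1]$. Since $(1-\alpha)^{m-1}\le1/(1+(m-1)\alpha)$,
$$\frac1{\alpha+2/m}\le\kappa(\alpha)\le\frac1\alpha.\tag{9}$$
Define
$$g(q)=\int_0^q\kappa(\alpha)\,d\alpha,\qquad\psi(q)=\int_0^q\alpha\kappa(\alpha)\,d\alpha=q-\frac{1-(1-q)^m}m.$$

Fix a partition $\Pi$. Let $p_i,q_i$ be the cell probabilities under $P,Q$, and let $p_y,q_y$ be those of the cell containing $y$. For $\mathbf X\sim Q^m$, the count $N$ is binomial with parameters $m$ and $q_y$. From $H_N=\int_0^1(1-(1-s)^N)s^{-1}ds$, we get
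$$\mathbb EH_N=\int_0^{q_y}\frac{1-(1-\alpha)^m}\alpha\,d\alpha=g(q_y)+\frac{1-(1-q_y)^m}m.$$
Also, $\mathbb EO=\sum_i(1-(1-q_i)^m)+(1-q_y)^m$. Substituting in (4) gives
$$\bar s_\Pi(Q,y)=\sum_i\psi(q_i)-g(q_y).\tag{10}$$
By (9), the divergence of this rule satisfies
$$\sum_i\int_{p_i}^{q_i}(\alpha-p_i)\kappa(\alpha)\,d\alpha\ge\frac12\chi_\Pi,\qquad\text{where}\quad\chi_\Pi=\sum_i\frac{(p_i-q_i)^2}{p_i+q_i+2/m}.$$

The cell of $\Pi_{k,u}$ centered at $z$ has probability $(Q*w_k)(z)$, and it contains $y$ exactly when $w_k(z-y)=1$. Its contribution to (10) is
$$\int_0^1\big(\alpha-w_k(z-y)\big)\mathbb 1\{(Q*w_k)(z)\ge\alpha\}\,\kappa(\alpha)\,d\alpha.$$
For integrable $F$, we have $\int_{[0,1)^d}\sum_jF(u+r_kj)\,du=r_k^{-d}\int F$. This proves the mixture formula. It also shows that $\chi_k$ is the average of $\chi_{\Pi_{k,u}}$ over $u$, which proves the first inequality in (6) for all distributions on $\mathbb R^d$.

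If $D(Q,P)=0$, then $P*w_0=Q*w_0$ almost everywhere. The Fourier transform of $w_0$ is nonzero almost everywhere, so $P=Q$.

Finally, $-H_m\le s_\Pi\le1$, so $S$ is bounded. The proportion of shifts for which $\Pi_{k,u}$ separates $y$ from $y'$ is at most $\sqrt d\,\|y-y'\|/r_k$. Hence $\bar S(Q,\cdot)$ has Lipschitz constant at most $\sqrt d(1+H_m)\sum_ka_k/r_k$. The second inequality in (6) follows from
$$D(Q,P)\le D(Q,P)+D(P,Q)=\int\big(\bar S(Q,\cdot)-\bar S(P,\cdot)\big)\,d(P-Q).\qquad\blacksquare$$

### Proof of Theorem 2

**(i) Upper bounds.** We first control the score difference for one partition. It is essential that the constants do not grow with $m$, even though the range of the score does.

**Lemma 1.** *Suppose $P$ is carried by at most $J$ cells of $\Pi$, and put $\sigma^2=\min(1,J/m)$. For the score $s_\Pi$ and $0\le\lambda\le\lambda_0:=1/6048$,*
$$\log\mathbb Ee^{-\lambda\Delta}\le-\frac{\lambda\chi_\Pi}{24}+54\lambda^2\sigma^2.$$

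*Proof. Step 1: randomness of the ensembles.* Put $v(q)=\min(1,1/(mq))$, with $v(0)=1$. Let $N,N'$ be independent binomial variables with parameters $m$ and $q$, and put $Z=\log((N+1)/(N'+1))$. Since $1/j\le2\log(1+1/j)$, we have $|H_N-H_{N'}|\le2|Z|$. Moreover,
$$\mathbb E\cosh Z=\mathbb E(N+1)\,\mathbb E\frac1{N+1}\le(mq+1)\min\Big(1,\frac1{mq}\Big)\le1+v(q).$$
For $|\theta|\le1/2$, Jensen's inequality and symmetry give
$$\mathbb Ee^{\theta(H_N-\mathbb EH_N)}\le\mathbb E\cosh(2\theta Z)\le1+4\theta^2\,\mathbb E(\cosh Z-1)\le e^{4\theta^2v(q)}.$$
Moving one member changes $O$ by at most 1, so $\mathbb Ee^{\theta(O-\mathbb EO)/m}\le e^{\theta^2/(8m)}$. By Cauchy–Schwarz and $v\ge1/m$, for fixed $y$, $\mathbf X\sim Q^m$ and $|\theta|\le1/4$,
$$\mathbb E\exp\big(\theta(s_\Pi(\mathbf X,y)-\bar s_\Pi(Q,y))\big)\le e^{9\theta^2v(q_y)}.\tag{11}$$

*Step 2: randomness of the observation.* Put $\bar\Delta=\bar s_\Pi(Q,Y)-\bar s_\Pi(P,Y)$, and let $0\le\theta\le1/2$. By (10) and $\log x\le x-1$, we have $\log\mathbb Ee^{-\theta\bar\Delta}\le\sum_iF(p_i,q_i)$, where
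$$F(p,q)=p\big(e^{\theta(g(q)-g(p))}-1\big)-\theta\big(\psi(q)-\psi(p)\big)=\theta\int_p^q\big(pe^{\theta(g(\alpha)-g(p))}-\alpha\big)\kappa(\alpha)\,d\alpha.$$
By (9), $|g(\alpha)-g(p)|\le|\log(\alpha/p)|$.

If $\alpha>p$, the bracket in the integral is at most $\sqrt{p\alpha}-\alpha\le-(\alpha-p)/2$. This also holds when $p=0$. Thus $F\le-\theta\kappa(q)(p-q)^2/4$ for $q>p$.

If $\alpha<p$, the bracket is at least $\sqrt{p\alpha}-\alpha\ge\alpha(p-\alpha)/(2p)$. The integral of this last expression over $[q,p]$ is at least $(p-q)^2/12$. Thus $F\le-\theta\kappa(p)(p-q)^2/12$ for $q<p$.

Using (9) again, we obtain
$$\log\mathbb Ee^{-\theta\bar\Delta}\le-\theta\chi_\Pi/12.\tag{12}$$

*Step 3: combining the bounds.* Put $V=v(p_Y)+v(q_Y)\le2$. We have $\sum_ip_iv(p_i)\le\sigma^2$. If $q_i\ge p_i/2$ or $p_i\le1/m$, then $v(q_i)\le2v(p_i)$. Otherwise, $p_i\le14(p_i-q_i)^2/(p_i+q_i+2/m)$. Hence $\mathbb EV\le3\sigma^2+14\chi_\Pi$.

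Apply (11) to both ensembles conditionally on $Y$. Then use Cauchy–Schwarz, (12), and $e^x\le1+2x$ on $[0,1]$, to get
$$\log\mathbb Ee^{-\lambda\Delta}\le\tfrac12\log\mathbb Ee^{-2\lambda\bar\Delta}+\tfrac12\log\mathbb Ee^{18\lambda^2V}\le-\frac{\lambda\chi_\Pi}{12}+18\lambda^2(3\sigma^2+14\chi_\Pi).$$
Since $252\lambda\le1/24$, the lemma follows. $\square$

Now consider a score $\sum_ka_ks_{\Pi_k}$, where at most $J_k$ cells of $\Pi_k$ meet $\mathcal X$. Put
$$\sigma_k^2=\min(1,J_k/m),\qquad A=\sum_ka_k,\qquad B=\sum_ka_k\sigma_k.$$
Omit terms with $a_k=0$. The numbers $\omega_k=\frac12(a_k/A+a_k\sigma_k/B)$ sum to 1. Apply Hölder's inequality with exponents $1/\omega_k$, and Lemma 1 with parameters $\lambda a_k/\omega_k\le2\lambda A$. Since $\sum_ka_k^2\sigma_k^2/\omega_k\le2B^2$, this gives
$$\log\mathbb Ee^{-\lambda\Delta}\le-\frac\lambda{24}\sum_ka_k\chi_{\Pi_k}+108\lambda^2B^2,\qquad0\le\lambda\le\frac{\lambda_0}{2A}.\tag{13}$$

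For $\Pi_k=\Pi_{k,u}$, we can take $J_k=2^dr_k^{-d}$. Since $\chi_\Pi\le2$, the first term on the right of (13) lies in $[-1,0]$. Averaging over a uniform shift $u$, and using $e^{-x}\le1-x/2$ on $[0,1]$, gives
$$\log\mathbb Ee^{-\lambda\Delta}\le-\frac\lambda{48}\sum_ka_k\chi_k+108\lambda^2B^2.\tag{14}$$
This is for the randomized score of Remark 1. By Jensen's inequality, it also holds for (5).

**Lemma 2.** *Suppose that, for some positive $A,B,\Lambda,c_1,C_1$, a score satisfies*
$$\log\mathbb Ee^{-\lambda\Delta}\le-\frac{c_1\lambda}\Lambda\big(W(P,Q)-\varepsilon/2\big)_+^2+C_1\lambda^2B^2$$
*for all $P,Q$ and $0\le\lambda\le c_1/A$. Then, with $c$ depending only on $c_1$ and $C_1$,*
$$R_S\le e^{-cT/\Theta},\qquad\Theta=\frac{A\Lambda}{\varepsilon^2}+\frac{B^2\Lambda^2}{\varepsilon^4}.$$

*Proof.* By (1) and convexity, $\sum_t(W(P_t,Q_t)-\varepsilon/2)_+^2\ge T\varepsilon^2/4$. Markov's inequality gives
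$$R_S\le\exp\Big(-T\Big(\frac{c_1\lambda\varepsilon^2}{4\Lambda}-C_1\lambda^2B^2\Big)\Big).$$
Take $\lambda=\min\{c_1/A,\ c_1\varepsilon^2/(8C_1\Lambda B^2)\}$. For Remark 2, divide each factor $e^{-\lambda\Delta_t}$ by the assumed bound on its conditional expectation, and apply Markov's inequality to the product, which is a supermartingale. $\square$

The next lemma relates the quantities $\chi_k$ to $W$. It uses a multiscale decomposition of the kind introduced by Dudley (1969). As in Bobkov and Ledoux (2021), Fourier analysis provides the sharp logarithm in the plane.

**Lemma 3.** *If $a_0,\dots,a_K>0$, then $(W(P,Q)-\varepsilon/2)_+^2\le\Lambda\sum_{k\le K}a_k\chi_k$, where*
$$\Lambda=C\Big(\sum_{k\le K}\frac{r_k^2}{a_k}+\max_{k\le K}\frac{r_k^{2-d}}{ma_k}\Big).$$

*Proof.* Let $f$ attain $W(P,Q)$, with $f(0)=0$. Extend it to a 1-Lipschitz function on $\mathbb R^d$, and truncate the extension at $\pm(\sqrt d-\operatorname{dist}(\cdot,\mathcal X))_+$. The result is still 1-Lipschitz and unchanged on $\mathcal X$. It satisfies $|f|\le\sqrt d$ and $\|f\|_2+\|\nabla f\|_2\le C$.

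Let $\tilde w_k=r_k^{-d}w_k$, and let $\tau_k$ be the uniform distribution on $\{\pm r_k/2\}^d$. Then $\tilde w_{k-1}=\tilde w_k*\tau_k$. With $f_0=f$ and $f_k=f-f*\tau_k$ for $k\ge1$, we therefore have
$$f*\tilde w_K=\sum_{k\le K}f_k*\tilde w_k.$$
Write $P^{(k)}=P*w_k$ and $Q^{(k)}=Q*w_k$. Since $|f-f*\tilde w_K|\le\sqrt d\,r_K/2$, and $w_k$ is even almost everywhere,
$$W(P,Q)-\frac\varepsilon2\le\sum_{k\le K}r_k^{-d}\int f_k\,\big(P^{(k)}-Q^{(k)}\big)\,dz.\tag{15}$$

For $k\ge1$, the map $f\mapsto f_k$ has Fourier multiplier $1-\prod_j\cos(r_k\xi_j/2)$. This lies between 0 and $\min(2,r_k^2\|\xi\|^2/8)$. Summing two geometric series shows that $\sum_kr_k^{-2}\min(4,r_k^4\|\xi\|^4)\lesssim\|\xi\|^2$. The Lipschitz property and Plancherel's identity now give
$$\|f_k\|_\infty\le\sqrt d\,r_k,\qquad\sum_{k\ge0}r_k^{-2}\|f_k\|_2^2\le C.\tag{16}$$
By Cauchy–Schwarz, the square of the right side of (15) is at most
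$$\Big(\sum_{k\le K}a_k\chi_k\Big)\sum_{k\le K}\frac{r_k^{-d}}{a_k}\int f_k^2\Big(P^{(k)}+Q^{(k)}+\frac2m\Big)dz.$$
Since $r_k^{-d}\int(P^{(k)}+Q^{(k)})=2$, the lemma follows from (16). $\square$

By (14) and Lemmas 2 and 3, it remains to bound $\Theta$. Put
$$b=m^{-1/\nu},\qquad G=\sum_{k\le K}r_k^{2-d}\asymp\varepsilon^2n(\varepsilon).$$
Since $\nu\ge2$, we have $\sigma_k\le(J_k/m)^{1/\nu}\lesssim b\,r_k^{-d/\nu}$. Since $d/\nu\le3/2$, it follows that $\sum_kr_k^{7/4}\sigma_k\lesssim b$.

For $d\ge3$ and $0\le\theta\le1$,
$$\varepsilon^{-2-2\theta(d-1)}m^{-2\theta}=(\varepsilon^{-2})^{1-\theta}\big(n(\varepsilon)^2/m^2\big)^\theta\le\Psi.\tag{17}$$
Consequently, $b^2/\varepsilon^4\le\Psi$ in every dimension. For $d\le2$ it is the middle term of $\Psi$, and for $d\ge3$ we take $\theta=1/(d-1)$ in (17).

For weights (7), we have $\Lambda\lesssim1$, $A\lesssim1+G/m$ and $B\lesssim b+G/m$. Hence
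$$\Theta\lesssim\frac1{\varepsilon^2}+\frac{n(\varepsilon)}m+\frac{b^2}{\varepsilon^4}+\frac{n(\varepsilon)^2}{m^2}\lesssim\Psi.$$

For weights (8), we have $A\lesssim1$ and $B\lesssim b$. If $d\le2$, then $\Lambda\lesssim K^2$, so $\Theta\lesssim K^4\Psi$. If $d\ge3$, then $\Lambda\lesssim K^2(1+\varepsilon^{2-d}/(mb))$, so
$$\Theta\lesssim K^4\Big(\frac1{\varepsilon^2}+\frac{n(\varepsilon)}{mb}+\frac{b^2}{\varepsilon^4}+\frac{n(\varepsilon)^2}{m^2}\Big)\lesssim K^4\Psi.$$
Here the second term is bounded by taking $\theta=(d-2)/(2d-2)$ in (17). Since $K\asymp\log(1/\varepsilon)$, both upper bounds follow.

**(ii) Lower bound.** In each period, draw an independent copy of a random pair $(P,Q)$. Forecaster 1 samples from $P$, and forecaster 2 samples from $Q$. The observation comes from $P$ under hypothesis 1, and from $Q$ under hypothesis 2.

Let $\rho=\int\sqrt{dL_1\,dL_2}$ be the Hellinger affinity between the two laws of one period's data. The affinity for $T$ periods is $\rho^T$. By Le Cam's inequality, every procedure has average error probability at least $\rho^{2T}/4$. Therefore
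$$R\ge\tfrac14\rho^{2T}-\Pr\big(\text{(1) fails}\big).\tag{18}$$
Also, $\rho^{2T}\ge e^{-4T(1-\rho)}$ when $\rho\ge1/2$.

The next two lemmas hold on any compact metric space. The first adapts the random signs of Paninski (2008). The second adapts the masking of light atoms by heavy atoms in Batu et al. (2013).

**Lemma 4.** *Suppose $\mathcal X$ contains $2J$ points with mutual distances at least $r$, and $\eta:=\varepsilon/r\le1/2$. Then*
$$R\ge\tfrac14\exp\big(-4T\min(\eta^2,\,24m\eta^4/J)\big).$$

*Proof.* Arrange the points in $J$ pairs, and draw independent uniform signs $\zeta_j$. Let $P$ give masses $(1\pm\eta\zeta_j)/(2J)$ to the points of pair $j$, and let $Q$ give masses $(1\mp\eta\zeta_j)/(2J)$. The total variation distance is $\eta$, so $W(P,Q)\ge\varepsilon$ always.

Given the ensembles, the posterior mean of $\zeta_j$ is $\bar\zeta_j=\tanh(Z_j\operatorname{artanh}\eta)$. Here $Z_j$ counts each member in pair $j$ as $+1$ if its position favors $\zeta_j=1$, and as $-1$ otherwise. Given the signs, $Z_j$ is a sum of $2m$ independent variables with mean $\eta\zeta_j/J$ and second moment $1/J$. Put $x=m\eta^2/J$. Since $\operatorname{artanh}\eta\le2\eta$,
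$$\mathbb E\bar\zeta_j^2\le\min(1,\,8x+16x^2)\le\min(1,\,24x).$$
The ensembles have the same law under both hypotheses. Given the ensembles, the observation has masses $(1\pm\eta\bar\zeta_j)/(2J)$ under hypothesis 1, and the reverse under hypothesis 2. Thus
$$\rho=\mathbb E(1-\eta^2\bar\zeta_1^2)^{1/2}\ge1-\eta^2\min(1,24x),$$
and (18) gives the result. $\square$

**Lemma 5.** *Let $U_1,U_2$ be independent empirical distributions of $n\ge16m$ draws from some distribution $\mu$. If $\Pr(W(U_1,U_2)<4\varepsilon)\le10^{-4}$, then*
$$R\ge\tfrac18\exp(-32Tm^2/n^2).$$

*Proof.* Let $U_0$ be the empirical distribution of $4m$ further draws from $\mu$. Put $P=(U_0+U_1)/2$ and $Q=(U_0+U_2)/2$, so that $W(P,Q)=W(U_1,U_2)/2$.

Regard $U_0,U_1,U_2$ as lists of lengths $n_0=4m$ and $n_1=n_2=n$. Each of the $2m+1$ data points chooses one of its two permitted lists with equal probability, and then a uniform position in that list. Group the data points into blocks according to the list and position chosen. Given the resulting partition $\pi$, the block locations are independent draws from $\mu$ under either hypothesis. Hence $\rho$ is at least the affinity between the two laws of $\pi$, which we now denote by $L_1$ and $L_2$.

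Color each block by its list. A permitted colored partition, with $b_i$ blocks and $l_i$ data points of color $i$, has probability
$$2^{-(2m+1)}\prod_{i=0}^2\frac{n_i(n_i-1)\cdots(n_i-b_i+1)}{n_i^{l_i}}.$$
Fix $\pi$. Under hypothesis 1, there are three kinds of coloring.

1. The block of the observation has color 0. Such a coloring has the same probability under hypothesis 2.

2. The observation is alone in a block of color 1. Changing this color to 2 gives a coloring permitted under hypothesis 2. The ratio of the old probability to the new one is at most $n/(n-m)\le1+2m/n$.

3. The observation shares a block of color 1 with $j\ge1$ members. Changing this color to 0 gives a coloring of the first kind. Since $b_0\le2m$, the ratio of the old probability to the new one is
$$\frac{(n-b_1+1)\,n^{-j-1}}{(4m-b_0)(4m)^{-j-1}}\le2\Big(\frac{4m}n\Big)^j\le\frac{8m}n.$$

Each of the two recoloring maps is injective. Summing over colorings gives $L_1(\pi)\le(1+8m/n)L_2(\pi)$. By symmetry, the same holds with 1 and 2 exchanged. Therefore
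$$1-\rho\le\frac12\sum_\pi\big(\sqrt{L_1(\pi)}-\sqrt{L_2(\pi)}\big)^2\le\frac12\big(\sqrt{1+8m/n}-1\big)^2\le\frac{8m^2}{n^2}\le\frac1{32}.$$
If (1) fails, then $W(P,Q)<2\varepsilon$ in more than half of the periods. This has probability at most $2^T(10^{-4})^{T/2}\le\rho^{2T}/8$. The lemma follows from (18). $\square$

We apply Lemma 5 with $\mu$ uniform on $[0,1]^d$. We claim that, for sufficiently small $c$ and $\varepsilon_0$,
$$\Pr\big(W(U_1,U_2)<4\varepsilon\big)\le10^{-4}\quad\text{when }n=\lfloor c\,n(\varepsilon)\rfloor.\tag{19}$$

For $d=1$, $W$ is at least the absolute difference between the sample means, so (19) follows from the central limit theorem.

For $d=2$, the theorem of Ajtai et al. (1984) gives $\mathbb EW(U_1,U_2)\gtrsim\sqrt{(\log n)/n}$. For $d\ge3$, balls of radius $c'n^{-1/d}$ around any $n$ points cover at most half of the cube, if $c'$ is small. By Jensen's inequality, $\mathbb EW(U_1,U_2)\ge\mathbb EW(U_1,\mu)\gtrsim n^{-1/d}$. In both cases, bounded differences give $\operatorname{Var}W\le d/n=o((\mathbb EW)^2)$. Chebyshev's inequality then proves (19).

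Lemma 4, with $J=r=1$, gives the required bound with $\Psi$ replaced by either of its first two terms. If $n\ge16m$ in (19), Lemma 5 does the same for the third term. If $n<16m$, the third term is bounded by a constant, and is absorbed by the first. Since $\Psi$ is at most three times its largest term, the proof is complete. $\blacksquare$

### Proof of Theorem 3

**(a)** Take $n$ as in (19), with $\varepsilon_0$ small enough that $n\ge64$. Fix a finite grid $\mathcal G\subset\mathcal X$ that is within $\varepsilon/2$ of every point, and round the points of $U_1$ and $U_2$ to it. Then $W(U_1,U_2)\ge3\varepsilon$ with probability at least $1-10^{-4}$.

If $\Phi$ is constant on $\mathcal G$, all forecasts on the grid tie, and there is nothing to prove. Otherwise, rescale so that $\Phi(\mathcal G)$ has diameter 1. Choose $z_1,z_2\in\mathcal G$ such that $e=\Phi(z_1)-\Phi(z_2)$ has norm 1.

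We have $\mathbb E\|\Phi_{U_2}-\Phi_{U_1}\|^2\le1/n$. By Markov's inequality, we can fix a realization with $W(U_1,U_2)\ge3\varepsilon$ and $\|\Phi_{U_2}-\Phi_{U_1}\|\le2/\sqrt n$. Put $\eta=2/\sqrt n$ and
$$P=\tfrac14\delta_{z_1}+\tfrac14\delta_{z_2}+\tfrac12U_1,\qquad Q=P+\tfrac12(U_2-U_1)\pm\eta(\delta_{z_1}-\delta_{z_2}).$$
Since $W(P,Q)$ is a norm of $Q-P$, one of the two signs gives $W(P,Q)\ge W(U_1,U_2)/2\ge\varepsilon$. Use that sign. The vector $v=\Phi_Q-\Phi_P$ satisfies
$$\|v\|\le3/\sqrt n,\qquad|\langle v,e\rangle|\ge1/\sqrt n.$$
Because $P$ has mass at least $1/4$ at each of $z_1$ and $z_2$, every function $\phi$ satisfies
$$\operatorname{Var}_P\phi\ge\big(\phi(z_1)-\phi(z_2)\big)^2/8.\tag{20}$$

We have $\mathbb E[\Delta\mid Y]=\|v\|^2+2\langle v,\Phi_P-\Phi(Y)\rangle$. Thus $\mathbb E\Delta\le9/n$. The conditional expectation differs from $\mathbb E\Delta$ by at most $6/\sqrt n$, and by (20) its variance is at least $1/(2n)$.

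Suppose $m<\infty$. Given $Y$, the two ensemble scores are independent U-statistics. The variance of a U-statistic is at least that of its linear projection. Applying this to the ideal forecaster, and using (20) twice, gives
$$\mathbb E\operatorname{Var}(\Delta\mid Y)\ge\frac4m\,\mathbb E_Y\operatorname{Var}_{X\sim P}\big\langle\Phi(X),\Phi_P-\Phi(Y)\big\rangle\ge\frac1{2m}\,\mathbb E\big\langle e,\Phi_P-\Phi(Y)\big\rangle^2\ge\frac1{16m}.$$
Changing one member changes $\Delta$ by at most $4/m$. Hence $\mathbb E|\Delta-\mathbb E[\Delta\mid Y]|^3\le Cm^{-3/2}$.

With $s^2=1/n+1/m$, we have shown, for finite or infinite $m$, that
$$\operatorname{Var}\Delta\ge s^2/16,\qquad\mathbb E|\Delta-\mathbb E\Delta|^3\le Cs^3.$$
Take $P_t=P$ and $Q_t=Q$ for all $t$. The Berry–Esseen theorem gives
$$\Pr\Big(\sum_t\Delta_t\le0\Big)\ge\frac12-\frac C{\sqrt T}-\frac{C\sqrt T}{ns}.$$
Since $n^2s^2\asymp\Psi_{\rm ker}$, this proves (a).

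For Remark 3, consider the two perturbations separately. The forecast $P+\frac12(U_2-U_1)$ has error at least $\varepsilon$ and divergence at most $1/n$. The forecast $P+\eta(\delta_{z_1}-\delta_{z_2})$ has error at most $2\sqrt{d/n}$ and divergence $4/n$.

**(b)** Take $\Phi(y)=(r_k^{1-d}w_k(\cdot-y))_{k\le K}$, in the direct sum of $K+1$ copies of $L^2(\mathbb R^d)$. Then $\|\Phi(y)\|^2=G$. By (15), (16) and Cauchy–Schwarz, $(W-\varepsilon/2)_+^2\lesssim D$.

The variable $\mathbb E[\Delta\mid Y]$ has mean $D$, and lies in an interval of length $4\sqrt{GD}$. Changing one member changes $\Delta$ by at most $16G/m$. Applying the bounded differences inequality first given $Y$, and then to $Y$, yields
$$\log\mathbb Ee^{-\lambda\Delta}\le-\lambda D+2\lambda^2GD+64\lambda^2G^2/m.$$
For $\lambda\le1/(4G)$, the first two terms sum to at most $-\lambda D/2$. Lemma 2 therefore applies with $A=G$, $B^2=G^2/m$ and $\Lambda=1$, where for $m=\infty$ we simply take $\lambda=c_1/A$. This gives $\Theta\asymp\Psi_{\rm ker}$.

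For the CRPS, $\Phi(y)=\mathbb 1\{\cdot\ge y\}\in L^2[0,1]$ has norm at most 1. The distribution functions satisfy
$$D=\int_0^1(F_P-F_Q)^2\ge\Big(\int_0^1|F_P-F_Q|\Big)^2=W^2,$$
so the same argument applies with $G=1$. $\blacksquare$

### Proof of Theorem 4

In this proof, all constants are absolute.

**(i) Upper bound.** Let $K$ now be the least integer with $r_K\le\varepsilon/4$, so that $r_K>\varepsilon/8$. For $k\le K$, choose a maximal set $E_k$ with mutual distances at least $r_k$. Every point of $\mathcal X$ is within $r_k$ of $E_k$.

Let $\pi_K(x)$ be the nearest point of $E_K$ to $x$. Recursively, let $\pi_{k-1}(x)$ be the nearest point of $E_{k-1}$ to $\pi_k(x)$, with ties broken in a fixed order. The fibers of $\pi_k$ form a partition $\Pi_k$ with at most $J_k=M(r_k)$ cells. We use
$$S=\sum_{k\le K}a_ks_{\Pi_k},\qquad a_k=r_k^2(1+J_k/m).$$

Let $f$ be 1-Lipschitz and vanish at some point. Then $|f-f\circ\pi_K|\le r_K$. Also, $f\circ\pi_K$ is the sum of $f\circ\pi_0$ and the differences $f\circ\pi_k-f\circ\pi_{k-1}$. The term with index $k$ is constant on the cells of $\Pi_k$, and is bounded by $2r_k$. Cauchy–Schwarz gives
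$$W-\frac\varepsilon2\le\sum_{k\le K}2r_k\sqrt{(2+2J_k/m)\chi_{\Pi_k}}\le\Big(8(K+1)\sum_{k\le K}a_k\chi_{\Pi_k}\Big)^{1/2}.$$
By (13), Lemma 2 applies with $\Lambda=8(K+1)$.

Write $\Psi'=\Psi_{\mathcal X}(\varepsilon/8,m)$. Since $(1+x)\min(1,\sqrt x)\le\sqrt x+x$,
$$a_k\sigma_k\le r_k^2\big(\sqrt{J_k/m}+J_k/m\big)\lesssim\varepsilon^2\sqrt{\Psi'}.$$
It follows that $B\lesssim K\varepsilon^2\sqrt{\Psi'}$ and $A\lesssim1+K\varepsilon^2\sqrt{\Psi'}$. Hence $\Theta\lesssim K^4\Psi'$, as required.

**(ii) Lower bound.** Put $\varepsilon'=48\varepsilon$. It is enough to prove the bound with $\Psi_{\mathcal X}(\varepsilon',m)$ replaced by each of its terms in turn. Lemma 4, with $J=r=1$, deals with $1/\varepsilon'^2$.

Fix $r\in[\varepsilon',1]$, and put $M=M(r)\ge2$. Lemma 4, with $J=\lfloor M/2\rfloor$, deals with $(r/\varepsilon')^4M/m$. If $M\le10^6m$, this also deals with $(r/\varepsilon')^4M^2/m^2$.

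Suppose instead that $M>10^6m$. Let $\mu$ be uniform on $M$ points with mutual distances at least $r$, and let $n=\lceil M(r/\varepsilon')^2\rceil\ge M$. At any one of these points, let $Z$ be the difference between the counts in two independent samples of size $n$. It is a sum of $n$ independent symmetric variables with values in $\{-1,0,1\}$, and its variance satisfies $s^2\ge n/M\ge1$. Thus $\mathbb EZ^4\le s^2+3s^4\le4s^4$, and Hölder's inequality gives $\mathbb E|Z|\ge s/2$.

The total variation distance between $U_1$ and $U_2$ therefore has mean at least $\frac14\sqrt{M/n}$. By bounded differences, its variance is at most $1/n$. Hence, except with probability $64/M\le10^{-4}$,
$$W(U_1,U_2)\ge\frac r8\sqrt{\frac Mn}\ge\frac{\varepsilon'}{8\sqrt2}\ge4\varepsilon.$$
Lemma 5 now applies, and $n^2/m^2\ge(r/\varepsilon')^4M^2/m^2$. Taking the supremum over $r$ completes the proof. $\blacksquare$
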